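\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\title{A Short Proof of the MGM Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\xar}{\xrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\Ga}{\Gamma_{\fa}}
\newcommand{\La}{\Lambda_{\fa}}
\newcommand{\RGa}{\mathrm{R}\Gamma_{\fa}}
\newcommand{\LLa}{\mathrm{L}\Lambda_{\fa}}
\newcommand{\sR}{\sigma^{\mathrm{R}}}
\newcommand{\tL}{\tau^{\mathrm{L}}}
\newcommand{\DA}{\mathsf{D}(A)}
\newcommand{\Dtor}{\mathsf{D}(A)_{\fa\textup{-tor}}}
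\newcommand{\Dcom}{\mathsf{D}(A)_{\fa\textup{-com}}}
\newcommand{\Kinf}{\mathrm{K}^{\vee}_{\infty}}
\newcommand{\tw}[1]{A\langle #1 \rangle}

\begin{document}

\begin{abstract}
For a weakly proregular ideal $\fa$ in a commutative ring, Porta, Shaul and
Yekutieli established the {\em MGM equivalence} between cohomologically
$\fa$-adically complete complexes and cohomologically $\fa$-torsion complexes.
We give a short self-contained proof of their theorem in its full generality.
Earlier proofs begin by computing the derived torsion and completion functors
with \v{C}ech or telescope complexes. We bypass this computation, using a
geometric series and one induction along the Koszul complex, each of which
serves both functors. Greenlees-May duality follows as a corollary.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Fix a commutative ring $A$, possibly non-noetherian, and an ideal
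$\fa \subset A$. Every $A$-module $M$ has an {\em $\fa$-torsion submodule} and
an {\em $\fa$-adic completion},
\[ \Ga(M) := \bigcup_i \, \{ m \in M \mid \fa^i m = 0 \} , \qquad
\La(M) := \varprojlim_i \, M / \fa^i M . \]
The functors $\Ga$ and $\La$ have derived functors on the unbounded derived
category $\DA$ of $A$-modules, and these come with canonical morphisms
\[ \RGa(M) \xar{\ \sR_M \ } M \xar{\ \tL_M \ } \LLa(M) . \]
Following \cite{PSY}, we say that $M$ is {\em cohomologically $\fa$-torsion}
when $\sR_M$ is invertible, and {\em cohomologically $\fa$-adically complete}
when $\tL_M$ is invertible. The corresponding full subcategories of $\DA$ are
written $\Dtor$ and $\Dcom$.

The interplay between the two functors was developed by Matlis \cite{Ma},
Greenlees-May \cite{GM}, Alonso-Jerem\'ias-Lipman \cite{AJL}, Dwyer-Greenlees
\cite{DG} and Schenzel \cite{Sc1}. The appropriate hypothesis turned out to be
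{\em weak proregularity} of $\fa$ (Definition \ref{dfn:wpr}), which is automatic
over a noetherian ring. Our purpose is to give a simpler proof of the following
theorem of Porta, Shaul and Yekutieli \cite[Theorem 1.1]{PSY}.

\begin{thm}[MGM Equivalence] \label{thm:intro-mgm}
Suppose the ideal $\fa$ is weakly proregular.
\begin{enumerate}
\item The functor $\RGa$ sends $\DA$ into $\Dtor$, and the functor $\LLa$ sends
$\DA$ into $\Dcom$.
\item The functors $\RGa : \Dcom \to \Dtor$ and $\LLa : \Dtor \to \Dcom$ are
mutually quasi-inverse equivalences.
\end{enumerate}
\end{thm}

It is proved below as Theorem \ref{thm:mgm}.

The earlier proofs that we know have three parts. Two of them are the
comparison isomorphisms
\begin{equation} \label{eqn:models}
\RGa(M) \cong \Kinf \ot_A M , \qquad
\LLa(M) \cong \opn{RHom}_A(\Kinf, M) ,
\end{equation}
where $\Kinf$ is the augmented \v{C}ech complex of a generating sequence of
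$\fa$. These have to be established for unbounded $M$, compatibly with $\sR_M$
and $\tL_M$. The third part is the equivalence for the tensor and Hom functors
on the right hand sides. We use none of the three.

Instead, let us call a complex {\em $\fa$-null} if both $\RGa$ and $\LLa$ send
it to zero. We prove the next statement directly from the definitions.

\begin{thm} \label{thm:intro-cones}
If $\fa$ is weakly proregular, then for every $M \in \DA$ the cones of $\sR_M$
and $\tL_M$ are $\fa$-null.
\end{thm}

See Theorem \ref{thm:cones}. The idea is as follows. A geometric series shows
that a complex is $\fa$-null as soon as one element of $\fa$ acts bijectively on
its cohomology (Lemma \ref{lem:series}). Each of the two cones is the value of
an exact functor on the inverse system of ideals $(a_1^i, \ldots, a_n^i)$, where
$(a_1, \ldots, a_n)$ is a weakly proregular sequence generating $\fa$. The
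Koszul complexes resolve this system up to pro-zero systems, and so they break
the cone into finitely many pieces to which the geometric series applies (Lemma
\ref{lem:koszul}). Theorem \ref{thm:intro-mgm} is then a formal consequence, by
way of Lemma \ref{lem:idem}.

Beyond elementary homological algebra, the only input is the existence of
resolutions (Proposition \ref{prop:res}). Remarks \ref{rem:compare} and
\ref{rem:credit} compare the proof with earlier ones and record what it borrows
from them.

\section{Preliminaries on Derived Functors} \label{sec:prelim}

Throughout, a complex is a possibly unbounded complex of $A$-modules. The
functors $\Ga$ and $\La$ are $A$-linear. They act on complexes degree by degree,
and they preserve homotopies. We write $\sigma_M : \Ga(M) \to M$ and
$\tau_M : M \to \La(M)$ for the canonical homomorphisms.

A complex $P$ is {\em K-projective} if all homomorphisms from $P$ to acyclic
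complexes are null-homotopic. Dually, $I$ is {\em K-injective} if all
homomorphisms from acyclic complexes to $I$ are null-homotopic. A
quasi-isomorphism between two K-projective complexes, or between two K-injective
complexes, is a homotopy equivalence.

\begin{prop}[\cite{Sp}, {\cite[Section 3]{Ke}}] \label{prop:res}
For every complex $M$ there are quasi-isomorphisms $P \to M \to I$, with $P$ a
K-projective complex of projective modules and $I$ a K-injective complex of
injective modules.
\end{prop}

The triangulated functors $\RGa$ and $\LLa$ are defined by $\RGa(M) := \Ga(I)$
and $\LLa(M) := \La(P)$. The morphisms $\sR_M$ and $\tL_M$ are $\sigma_I$ and
$\tau_P$, composed with the isomorphisms $I \cong M \cong P$ in $\DA$. They are
natural in $M \in \DA$.

Applying $\Ga$ to $M \to I$ and $\La$ to $P \to M$ gives morphisms
\[ \zeta_M : \Ga(M) \to \RGa(M) , \qquad \xi_M : \LLa(M) \to \La(M) \]
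in $\DA$, natural with respect to homomorphisms of complexes. The first is
invertible when $M$ is K-injective, and the second when $M$ is K-projective.
Since $\sigma$ and $\tau$ are natural, every complex $M$ satisfies
\begin{equation} \label{eqn:compat}
\sR_M \circ \zeta_M = \sigma_M , \qquad \xi_M \circ \tL_M = \tau_M .
\end{equation}

\section{Null Complexes and Idempotence} \label{sec:null}

The two lemmas of this section hold for an arbitrary ideal $\fa$.

\begin{dfn}
A complex $N$ is {\em $\fa$-null} if $\RGa(N) = 0$ and $\LLa(N) = 0$ in $\DA$.
\end{dfn}

The $\fa$-null complexes form a triangulated subcategory of $\DA$. In
particular, if two terms of a short exact sequence of complexes are $\fa$-null,
then so is the third.

\begin{lem} \label{lem:series}
Let $N$ be a complex. If some $b \in \fa$ acts bijectively on $\mathrm{H}(N)$,
then $N$ is $\fa$-null.
\end{lem}

\begin{proof}
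Choose resolutions $P \to N \to I$, and let $(G, Y)$ be either $(\Ga, I)$ or
$(\La, P)$. Multiplication by $b$ on $Y$ is a quasi-isomorphism, hence a
homotopy equivalence. So $1 - bg$ is null-homotopic for some endomorphism $g$ of
the complex $Y$, and then $G(1 - bg)$ is null-homotopic too. But $G(1 - bg)$ is
an automorphism of $G(Y)$. Its inverse is given by $\sum_{m \geq 0} b^m g^m$,
which is a finite sum on each element of $\Ga(I)$ in the first case, and on each
quotient $P / \fa^i P$ in the second. A complex with a null-homotopic
automorphism is acyclic.
\end{proof}

\begin{lem} \label{lem:idem}
Let $M \in \DA$.
\begin{enumerate}
\item If $\RGa(\sR_M)$ is invertible, then $\RGa(M) \in \Dtor$.
\item If $\LLa(\tL_M)$ is invertible, then $\LLa(M) \in \Dcom$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may take $M = I$ to be K-injective. Then $\zeta_I$ is invertible, and by
(\ref{eqn:compat}) and the hypothesis so is $\RGa(\sigma_I)$. Put
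$T := \Ga(I)$. We have $\Ga(T) = T$ and $\Ga(\sigma_I) = \sigma_T = 1_T$. Thus
the naturality of $\zeta$ and (\ref{eqn:compat}) give
\[ \RGa(\sigma_I) \circ \zeta_T = \zeta_I , \qquad
\sR_T \circ \zeta_T = 1_T . \]
By the first equation $\zeta_T$ is invertible, and by the second so is $\sR_T$.

\medskip \noindent
(2) We may take $M = P$ to be K-projective, so that $\xi_P$ and $\LLa(\tau_P)$
are invertible. Put $C := \La(P)$. The projections $C \to P / \fa^i P$ induce
homomorphisms $C / \fa^i C \to P / \fa^i P$, whose limit $\mu : \La(C) \to C$
satisfies $\mu \circ \La(\tau_P) = \mu \circ \tau_C = 1_C$. Thus the naturality
of $\xi$ and (\ref{eqn:compat}) give
\[ (\mu \circ \xi_C) \circ \LLa(\tau_P) = \xi_P , \qquad
(\mu \circ \xi_C) \circ \tL_C = 1_C . \]
By the first equation $\mu \circ \xi_C$ is invertible, and by the second so is
$\tL_C$.
\end{proof}

\section{Koszul Towers and Weak Proregularity} \label{sec:koszul}

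A {\em tower} is an inverse system
$X = (X_1 \leftarrow X_2 \leftarrow \cdots)$ of $A$-modules. Towers form an
$A$-linear abelian category, with kernels and cokernels taken at each index. The
tower $X$ is {\em pro-zero} if for each $i$ the transition map $X_j \to X_i$
vanishes for some $j \geq i$. For $b \in A$ we put
\[ \tw{b} := \bigl( A \xleftarrow{\ b \ } A \xleftarrow{\ b \ } A
\xleftarrow{\ b \ } \cdots \bigr) . \]

Let $\ba = (a_1, \ldots, a_n)$ be a sequence in $A$, and write
$\ba^i := (a_1^i, \ldots, a_n^i)$. The Koszul complex $K_i$ of $\ba^i$ has in
degree $-p$ a basis $\{ e_S \}$, indexed by the subsets
$S = \{ s_1 < \cdots < s_p \}$ of $\{ 1, \ldots, n \}$. Its differential is
\[ \mathrm{d}(e_S) = \sum_{k = 1}^p \, (-1)^{k - 1} \, a_{s_k}^i \,
e_{S \setminus \{ s_k \}} . \]
The usual transition homomorphism $K_{i + 1} \to K_i$ is
$e_S \mapsto a_S e_S$, where $a_S := \prod_{s \in S} a_s$. So the $K_i$ together
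form a complex of towers $K = (K^{-n} \to \cdots \to K^0)$, with
\begin{equation} \label{eqn:terms}
K^{-p} = \bigoplus_{|S| = p} \tw{a_S} .
\end{equation}
Let $Z^q$, $B^q$ and $H^q$ be the towers of cocycles, coboundaries and
cohomology of $K$ in degree $q$. In degree $0$ there is an exact sequence of
towers
\begin{equation} \label{eqn:deg0}
0 \to B^0 \to K^0 \to H^0 \to 0 ,
\end{equation}
which at the index $i$ reads $0 \to (\ba^i) \to A \to A / (\ba^i) \to 0$.

\begin{dfn} \label{dfn:wpr}
The sequence $\ba$ is {\em weakly proregular} if the tower $H^q$ is pro-zero for
all $q < 0$. An ideal is {\em weakly proregular} if it has a weakly proregular
generating sequence.
\end{dfn}

This is the definition used in \cite{PSY}. For the rest of the section $\ba$ is
a weakly proregular sequence that generates $\fa$.

\begin{lem} \label{lem:koszul}
Let $F$ be an exact $A$-linear functor, covariant or contravariant, from towers
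to complexes. Assume that $F(X)$ is acyclic whenever $X$ is pro-zero. Then
$F(B^0)$ is $\fa$-null.
\end{lem}

\begin{proof}
Call a tower $X$ {\em good} if $F(X)$ is $\fa$-null. Pro-zero towers are good.
If two terms of a short exact sequence of towers are good, then so is the third.

Take $b \in \fa$. The kernel and the cokernel of multiplication by $b$ on
$\tw{b}$ have zero transition maps. Hence multiplication by $b$ on $F(\tw{b})$
has acyclic kernel and cokernel, and so it is a quasi-isomorphism. By Lemma
\ref{lem:series} the tower $\tw{b}$ is good.

For $q < 0$ we now know that $K^q$ is good, by (\ref{eqn:terms}), and that $H^q$
is good, by weak proregularity. The exact sequences
\[ 0 \to B^q \to Z^q \to H^q \to 0 , \qquad
0 \to Z^q \to K^q \to B^{q + 1} \to 0 \]
show that if $B^q$ is good, then so are $Z^q$ and $B^{q + 1}$. Starting from
$B^{-n} = 0$, we find that $B^0$ is good.
\end{proof}

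\begin{thm} \label{thm:cones}
If $\fa$ is weakly proregular, then for every $M \in \DA$ the cones of $\sR_M$
and $\tL_M$ are $\fa$-null.
\end{thm}

\begin{proof}
Choose $P \to M \to I$ as in Proposition \ref{prop:res}. We have to show that
the cones of $\sigma_I$ and $\tau_P$ are $\fa$-null. Since
$\fa^{ni + 1} \subset (\ba^i) \subset \fa^i$, the ideals $(\ba^i)$ can be used
in place of the $\fa^i$ in the definitions of $\Ga$ and $\La$.

\medskip \noindent
Step 1. For a tower $X$ let
\[ F(X) := \varinjlim_i \, \opn{Hom}_A(X_i, I) . \]
This $A$-linear functor is exact, because the terms of $I$ are injective, and it
vanishes on pro-zero towers. It turns (\ref{eqn:deg0}) into the exact sequence
\[ 0 \to \Ga(I) \xar{\ \sigma_I \ } I \to F(B^0) \to 0 . \]
So the cone of $\sigma_I$ is $\fa$-null, by Lemma \ref{lem:koszul}.

\medskip \noindent
Step 2. For a tower $X$ consider the complex $\prod_i \, (X_i \ot_A P)$. Let $t$
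be its endomorphism for which $t(x)_i$ is the image of $x_{i + 1}$ under the
transition map, and let
\[ F'(X) := \opn{cone}(1 - t)[-1] . \]
This $A$-linear functor is exact, because the terms of $P$ are flat and products
of modules are exact. If $X$ is pro-zero, then $\sum_{m \geq 0} t^m$ is a finite
sum in each coordinate, and it is inverse to $1 - t$; so $F'(X)$ is acyclic. By
Lemma \ref{lem:koszul} the complex $F'(B^0)$ is $\fa$-null.

If the transition maps of $X$ are surjective, then so is $1 - t$: to solve
$(1 - t)(x) = y$, put $x_1 := 0$ and recursively let $x_{i + 1}$ be a lift of
$x_i - y_i$. For such $X$ the natural inclusion
\[ \varprojlim_i \, (X_i \ot_A P) = \opn{Ker}(1 - t) \to F'(X) \]
is therefore a quasi-isomorphism. This applies to $K^0$ and to $H^0$, and it
identifies $\tau_P : P \to \La(P)$ with $F'(K^0) \to F'(H^0)$ in $\DA$. By
(\ref{eqn:deg0}) the cone of $\tau_P$ is isomorphic in $\DA$ to $F'(B^0)[1]$,
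which is $\fa$-null.
\end{proof}

\section{MGM Equivalence} \label{sec:mgm}

In this section $\fa$ is a weakly proregular ideal in the commutative ring $A$.

\begin{thm}[MGM Equivalence] \label{thm:mgm} \mbox{}
\begin{enumerate}
\item The functor $\RGa$ sends $\DA$ into $\Dtor$, and the functor $\LLa$ sends
$\DA$ into $\Dcom$.
\item The functors $\RGa : \Dcom \to \Dtor$ and $\LLa : \Dtor \to \Dcom$ are
mutually quasi-inverse equivalences.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:cones}, each of the triangulated functors $\RGa$ and $\LLa$
takes both $\sR_M$ and $\tL_M$ to isomorphisms, for every $M \in \DA$. Lemma
\ref{lem:idem} now gives (1). Moreover, for $M \in \Dtor$ and $N \in \Dcom$ all
the arrows in
\begin{gather*}
M \xleftarrow{\ \sR_M \ } \RGa(M) \xar{\ \RGa(\tL_M) \ } \RGa(\LLa(M)) , \\
N \xar{\ \tL_N \ } \LLa(N) \xleftarrow{\ \LLa(\sR_N) \ } \LLa(\RGa(N))
\end{gather*}
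are natural isomorphisms. This is (2).
\end{proof}

The duality theorem of \cite{AJL}, in the form given in
\cite[Theorem 7.12 and Erratum]{PSY}, takes only a few more lines.

\begin{cor}[GM Duality] \label{cor:gm}
For all $M, N \in \DA$, the morphisms $\sR$ and $\tL$ induce isomorphisms
\[ \begin{aligned}
\opn{RHom}_A \bigl( \RGa(M), \RGa(N) \bigr)
& \cong \opn{RHom}_A \bigl( \RGa(M), N \bigr) \\
& \cong \opn{RHom}_A \bigl( \RGa(M), \LLa(N) \bigr) \\
& \cong \opn{RHom}_A \bigl( M, \LLa(N) \bigr) \\
& \cong \opn{RHom}_A \bigl( \LLa(M), \LLa(N) \bigr) .
\end{aligned} \]
\end{cor}

\begin{proof}
Put $T := \RGa(M)$ and $C := \LLa(N)$, and let $Y$ be $\fa$-null. By Theorem
\ref{thm:mgm}(1) the morphisms $\sR_T$ and $\tL_C$ are invertible. By
naturality, every morphism $T \to Y$ in $\DA$ then factors through
$\RGa(Y) = 0$, and every morphism $Y \to C$ factors through $\LLa(Y) = 0$. The
same holds for the shifts of $Y$, so
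$\opn{RHom}_A(T, Y) = \opn{RHom}_A(Y, C) = 0$. By Theorem \ref{thm:cones}, the
cone of each of the four morphisms has one of these two forms.
\end{proof}

\begin{rem} \label{rem:compare}
Let us compare this proof with the earlier ones. In \cite{PSY} the isomorphisms
(\ref{eqn:models}) are Corollaries 4.26 and 5.25, the second being obtained from
a free resolution of $\Kinf$, the telescope complex. The equivalence is deduced
from them in Section 7 there. For other treatments of (\ref{eqn:models}) see
\cite{AJL, Sc1, SS, Sc2}, and \cite{Fa} in the noetherian case.

The shortest earlier route we know combines (\ref{eqn:models}) with the
equivalence given by $\Kinf \ot_A -$ and $\opn{RHom}_A(\Kinf, -)$. That
equivalence is due to Dwyer-Greenlees \cite[Theorem 2.1]{DG}; see also
\cite[Section 3]{Po1} and \cite[Tag 0A6X]{SP}. It has short proofs, but by itself
it is not Theorem \ref{thm:mgm}. Indeed it holds for every finitely generated
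ideal, whereas Theorem \ref{thm:mgm}(1) fails for every finitely generated ideal
that is not weakly proregular \cite[Proposition 5.3]{Po2}. The distinction is
explained in \cite{Ye}.

Relative to that route, the savings are these. We need no model for either
derived functor, and hence no comparison morphisms whose compatibility with
$\sR$ and $\tL$ must be checked. We need no way-out or spectral sequence argument
to reach unbounded complexes, since the induction takes place among towers while
$P$ and $I$ stay fixed. Neither the quasi-isomorphism
$\Kinf \ot_A \Kinf \to \Kinf$ nor Hom-tensor adjunction is used. Finally, weak
proregularity is invoked just once, in Lemma \ref{lem:koszul}. On the other hand
we do not obtain the formulas (\ref{eqn:models}), which have uses of their own.
\end{rem}

\begin{rem} \label{rem:credit}
Theorems \ref{thm:cones} and \ref{thm:mgm} and Corollary \ref{cor:gm} are known
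results; for the first compare \cite[Lemmas 7.2 and 7.6]{PSY}. Several of our
tools are old as well. Applying $\varinjlim \opn{Hom}_A(-, I)$ to pro-zero Koszul
cohomology goes back to Grothendieck \cite[Lemma 2.4]{LC}. The functor $F'$ is
the standard homotopy limit, which Greenlees and May \cite{GM} used to study
completion. Breaking a complex into pieces on which an element of $\fa$ is
invertible is a familiar way to handle the \v{C}ech complex, as in \cite{SP}, and
Lemma \ref{lem:series} is a form of the usual Nakayama argument. Lemma
\ref{lem:idem} adapts a standard observation on monads; compare the treatment of
good and complete spaces by Bousfield and Kan \cite[Section I.5]{BK}, and of
idempotent copointed functors by Vyas and Yekutieli \cite[Section 2]{VY}.

What we have not seen elsewhere is the use of Lemmas \ref{lem:series} and
\ref{lem:koszul} to treat $\RGa$ and $\LLa$ themselves, simultaneously and
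without (\ref{eqn:models}).
\end{rem}

\end{document}
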